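\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\O{\mathcal{O}}
\def\P{\mathcal{P}}
\def\Q{\mathcal{Q}}
\def\R{\mathcal{R}}

\title{A Tight Integral Multiflow Theorem for Graphs of Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the integrality gap of maximum multicommodity flow as a function of treewidth. If a graph of treewidth $r$ carries a fractional multiflow of value $F$, then it carries an integral multiflow of value $\Omega(F/r)$. No capacity is violated, and the capacities may lie on the edges or on the vertices. Walls show that the bound is tight up to a constant factor. This proves a conjecture of Chekuri, Khanna and Shepherd. The best previous bounds depending only on $r$ were $\O(r^3)$ for edge capacities and, for general vertex capacities, $\O(r^3)$ under the stronger assumption of pathwidth $r$. Given a tree decomposition, our proof yields a polynomial time $\O(r)$-approximation for the maximum edge-disjoint and node-disjoint paths problems with capacities. It also shows that the minimum multicut is within a factor $\O(r\ln(r+1))$ of the maximum \emph{integral} multiflow. The main idea is to replace all the capacity constraints in a large part of the graph by one knapsack constraint, whose item sizes are reciprocals of connectivities.
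\end{abstract}

\section{Introduction}

In the \emph{maximum multicommodity flow problem} we are given an undirected graph with capacities and a list of source-sink pairs, and we want to send as much flow as possible between the pairs. If the flow must be integral and each pair may be served only once, we obtain the \emph{maximum edge-disjoint paths} problem (MaxEDP) or the \emph{maximum node-disjoint paths} problem (MaxNDP), according to where the capacities lie. The dual covering problem is \emph{minimum multicut}: remove a set of edges of least capacity so that every pair is disconnected. The three optima satisfy
\[
\text{max-integral-multiflow}\ \le\ \text{max-fractional-multiflow}\ \le\ \text{min-multicut}.
\]
For a single pair both inequalities are equalities, by the theorem of Ford and Fulkerson. For many pairs, the ratio between the two sides of the first inequality is called the \emph{integrality gap} of the multiflow problem, and the ratio for the second is the \emph{multiflow-multicut gap}.

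The second ratio is now well understood. Garg, Vazirani and Yannakakis~\cite{GVY96} showed that it is $\Theta(\ln(k+1))$ for $k$ pairs. Friedrich, Issac, Kumar, Mallek and Zeif~\cite{FIKMZ} showed that it is $\Theta(\ln(r+1))$ for graphs of treewidth $r$, and Conroy and Filtser~\cite{CF25} obtained the same bound for $K_r$-minor-free graphs.

The first ratio can be much larger. On trees it is at most $2$, but on an $r\times r$ wall it is $\Omega(r)$~\cite{GVY97}. For MaxEDP on $n$-vertex graphs it is $\Theta(\sqrt n)$~\cite{CKS06}. Walls are the canonical obstruction to small treewidth, which suggests that treewidth is the right parameter. Chekuri, Khanna and Shepherd~\cite{CKS09} proved an upper bound of $\O(r\ln r\ln n)$ for treewidth $r$. The following conjecture goes back to their work; see also~\cite{CNS13,EMPR16}.

\begin{conjecture}\label{conj}
On graphs of treewidth $r$, the multicommodity flow relaxation of MaxEDP and of MaxNDP has integrality gap $\Theta(r)$.
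\end{conjecture}

The first bound independent of $n$ was $\O(r\cdot 3^r)$ for MaxEDP, due to Chekuri, Naves and Shepherd~\cite{CNS13}. Ene, Mnich, Pilipczuk and Risteski~\cite{EMPR16} improved it to $\O(r^3)$. They obtained the same bound for capacitated MaxNDP on graphs of \emph{pathwidth} $r$, and left treewidth open. When all vertex capacities equal one, a bound of $r+1$ follows from the standard Erd\H{o}s--P\'osa argument for connected subgraphs. The difficulty comes from vertices through which many paths may pass, and with edge capacities every vertex of high degree is of this kind.

We prove Conjecture~\ref{conj} in both models.

\begin{theorem}\label{thm:main}
Let $G$ be a graph of treewidth at most $r\ge1$ with nonnegative integer capacities on its edges, on its vertices, or on both. Let $(s_i,t_i)$, $1\le i\le k$, be source-sink pairs, each with an optional integer upper bound on its flow. If the maximum fractional multiflow has value $F^*$, then there is an integral multiflow of value $\Omega(F^*/r)$. Given a tree decomposition of width $r$, it can be computed in time polynomial in the input size.
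\end{theorem}

Combined with~\cite{FIKMZ}, this gives an approximate min-max relation in which both the flow and the cut are integral.

\begin{corollary}\label{cor:cut}
Let $G$ be a graph of treewidth at most $r\ge 1$ with integer edge capacities and source-sink pairs. There are an integral multiflow of value $\nu$ and a multicut of capacity $\tau$ such that $\nu\le\tau\le\O(r\ln(r+1))\cdot\nu$.
\end{corollary}

Within a proper minor-closed class, Theorem~\ref{thm:main} is tight for every single graph.

\begin{corollary}\label{cor:minor}
Fix a graph $H$. Let $G$ be an $H$-minor-free graph of treewidth $r\ge1$. The largest integrality gap on $G$, over all capacities and pairs, is $\Theta_H(r)$. This holds for edge capacities and for vertex capacities.
\end{corollary}

\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be an undirected graph with vertex capacities $c:V\to\mathbb Z_{\ge0}$. For $Z\subseteq V$ we write $c(Z)=\sum_{v\in Z}c(v)$. The pairs satisfy $s_i\neq t_i$, and $\P$ denotes the set of simple paths joining a source to its sink. A \emph{multiflow} is a function $f:\P\to\mathbb R_{\ge0}$ such that, for every vertex $v$, the paths containing $v$ carry at most $c(v)$ units in total. The ends of a path count as contained in it. The \emph{value} of $f$ is $\sum_Pf_P$. We call $f$ \emph{integral} if all $f_P$ are integers.

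The \emph{connectivity} $\kappa(x,y)$ of two vertices is the least capacity of a vertex set that meets every $x$--$y$ path. The set may contain $x$ or $y$. Thus $\kappa(x,y)\le c(x)$ and $\kappa(x,x)=c(x)$. Also, $\kappa(x,y)\ge1$ if and only if some $x$--$y$ path uses only vertices of positive capacity.

A \emph{tree decomposition} of $G$ is a tree $T$ with a \emph{bag} of vertices at each node. Both ends of every edge lie in a common bag, and the nodes whose bags contain a given vertex form a nonempty subtree. The \emph{width} is the largest bag size minus one, and the treewidth of $G$ is the least width of a tree decomposition. By duplicating bags we may assume that $T$ is rooted and that every node has at most two children.

We assume that a decomposition of width $r$ is given. Otherwise, one of width at most $2r+1$ can be found in time $2^{\O(r)}n$~\cite{Kor21}, and one of width $\O(r\sqrt{\ln(r+1)})$ in polynomial time~\cite{FHL08}. The bound on the integrality gap is not affected by this.

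It suffices to prove Theorem~\ref{thm:main} for vertex capacities and without upper bounds on the pairs. To model the capacity of an edge, subdivide the edge by a new vertex with that capacity. To model a bound $d_i$ on the flow of pair $i$, attach new leaves of capacity $d_i$ to $s_i$ and to $t_i$, and move the pair to these leaves. A vertex without a capacity receives one that exceeds the value of every multiflow. These changes preserve fractional and integral multiflows, and the new graph has a tree decomposition of width at most $\max\{r,2\}$. MaxEDP and MaxNDP are the cases in which every $d_i$ equals $1$.

\section{Linear Programming Formulation for Multiflow}\label{sec:lp}

The maximum fractional multiflow is the optimum of the linear program
\[
\max\ \sum_{P\in\P}f_P\qquad\text{subject to}\qquad\sum_{P\ni v}f_P\le c(v)\ \ (v\in V),\qquad f_P\ge0\ \ (P\in\P).
\]
Its formulation with edge variables has polynomial size. By flow decomposition, we can therefore compute an optimal solution supported on polynomially many paths.

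If $\sum_P\lfloor f_P\rfloor\ge F^*/2$, we output $\lfloor f\rfloor$ and stop. Otherwise we replace $f$ by its fractional part. This loses a factor of at most two, and the value of $f$ is now at most the number of paths in its support. Hence Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:round}
Suppose that we are given a graph with vertex capacities, a tree decomposition of width $r$, and a multiflow $f$ of value $F>0$ as a list of paths. In time polynomial in $F$ and the input size, we can compute an integral multiflow of value at least $F/(10^5(r+1))$.
\end{theorem}

We make no attempt to optimize the constant.

\section{Routing Highly Connected Pairs}\label{sec:routing}

This section and the next contain the two tools that we use. Both hold in arbitrary graphs.

The first tool says that pairs can be routed simultaneously as soon as their connectivities grow linearly. It is a relative of the weak linkage theorems for highly edge-connected graphs (see Huck~\cite{Huck91}). We need a version with vertex capacities in which the required connectivity varies from pair to pair, and we give a direct proof.

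\begin{definition}
A \emph{connector} for a set $D$ of vertex pairs in a graph $H$ is a vertex set $A$ such that every pair in $D$ is joined by a path in $H[A]$.
\end{definition}

\begin{lemma}[Routing lemma]\label{lem:route}
Let $H$ be a graph with vertex capacities $c$. Let $D_0$ be a set of at most two pairs, each of connectivity at least $1$. For $1\le i\le m$, let $D_i=\{(x_i,y_i)\}$, where
\[
\kappa(x_i,y_i)\ge 2i+4 .
\]
Pairs may repeat, and the two vertices of a pair may coincide. Then there are connectors $A_0,\dots,A_m$ for $D_0,\dots,D_m$ such that each vertex $v$ belongs to at most $c(v)$ of them. They can be found in time polynomial in $m$ and the input size.
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=0$, join each pair of $D_0$ by a path through vertices of positive capacity, and let $A_0$ be the union of these paths.

Let $m\ge1$ and $u=x_m$. Note that $c(u)\ge\kappa(x_m,y_m)\ge2m+4$. Place one \emph{token} on each end of each pair. There are at most $2m+4$ tokens. Compute a maximum integral flow to $u$ in which every token supplies at most one unit and every vertex other than $u$ obeys its capacity. By the max-flow min-cut theorem, there is a set $Z\subseteq V(H)\setminus\{u\}$ such that the value of this flow is
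\[
c(Z)+\theta(S).
\]
Here $S$ is the vertex set of the component of $H-Z$ containing $u$, and $\theta(S)$ is the number of tokens in $S$. The token on $x_m$ lies in $S$, so $c(Z)\le2m+3<\kappa(x_m,y_m)$. Therefore $y_m\in S$.

Decompose the flow into unit paths. Each path starts in $S$ or meets $Z$. At most $\theta(S)$ paths start in $S$, and the paths visit $Z$ at most $c(Z)$ times in total. As there are exactly $c(Z)+\theta(S)$ paths, all of these estimates are tight. So every token in $S$ has a path, and this path avoids $Z$. Every other path meets $Z$ exactly once, and each $z\in Z$ lies on exactly $c(z)$ paths.

We call the path of a token in $S$ a \emph{spoke} of that token. If a path meets $z\in Z$, we call the part after $z$ a \emph{spoke} of $z$. All spokes lie in $S$ and end at $u$. Each $z\in Z$ has $c(z)$ spokes, which start at neighbors of $z$. Each $v\in S\setminus\{u\}$ lies on at most $c(v)$ spokes.

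Let $H'$ be obtained from $H$ by contracting $S$ to one vertex $u^*$ of capacity $c(u)$. Move all ends of pairs that lie in $S$ to $u^*$. We claim that $D_0,\dots,D_{m-1}$ satisfy the hypothesis in $H'$. Let $W$ meet all paths of $H'$ between the ends of one of these pairs. If $u^*\in W$, then $c(W)\ge2m+4$. Otherwise $W$ also meets all paths between the original ends in $H$, so $c(W)$ is at least their connectivity in $H$. This proves the claim. By induction we get connectors $A'_0,\dots,A'_{m-1}$ in $H'$.

For $i<m$, put $A_i=A_i'$ if $u^*\notin A_i'$. If $u^*\in A'_i$, form $A_i$ from $A_i'\setminus\{u^*\}$ by adding
\begin{itemize}
\item the vertex $u$,
\item the spokes of those tokens of $D_i$ that lie in $S$, and
\item one spoke of each $z\in A'_i\cap Z$.
\end{itemize}
A vertex $z\in Z$ lies in at most $c(z)$ of the sets $A'_i$, so different sets can receive different spokes of $z$. All neighbors of $u^*$ in $H'$ belong to $Z$. Hence a path in $H'[A_i']$ that uses $u^*$ can be completed through $u$ along the spokes, and $A_i$ is a connector for $D_i$. Finally, let $A_m$ be the union of the spokes of the two tokens of $D_m$.

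Vertices outside $S$ obey their capacities by induction. Vertices of $S\setminus\{u\}$ obey theirs because no spoke is used twice. The vertex $u$ lies in at most $m+1\le c(u)$ sets. The construction uses $m$ maximum flow computations.
\end{proof}

We will apply the lemma in the following form.

\begin{corollary}\label{cor:knapsack}
Let $D_0$ be as in Lemma~\ref{lem:route}, and let $(x_i,y_i)$, $1\le i\le m$, be pairs of positive connectivity with
\[
\sum_{i=1}^m\frac1{\kappa(x_i,y_i)}\le\frac16 .
\]
Then the conclusion of Lemma~\ref{lem:route} holds.
\end{corollary}

\begin{proof}
Sort the pairs by nondecreasing connectivity. Then $i/\kappa(x_i,y_i)\le1/6$, so $\kappa(x_i,y_i)\ge6i\ge2i+4$.
\end{proof}

\section{Flows and Reciprocal Connectivities}\label{sec:size}

Corollary~\ref{cor:knapsack} suggests that we regard $1/\kappa(x,y)$ as the \emph{size} of a request to connect $x$ and $y$. Our second tool bounds the total size of a fractional flow by the number of its endpoints. It is a multiflow version of an inequality familiar from cut sparsification: the reciprocal connectivities of the edges of an $n$-vertex graph sum to at most $n-1$ (see~\cite{BK15,FHHP11}).

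\begin{lemma}[Size lemma]\label{lem:size}
Let $H$ be a graph with vertex capacities $c$, and let $X\subseteq V(H)$. Let $\mathcal L$ be a finite family of paths, each joining two distinct vertices of $X$, with weights $f_L>0$. Suppose that the paths through any vertex $v$ have total weight at most $\gamma\, c(v)$. Writing $\kappa(L)$ for the connectivity of the ends of $L$, we have
\[
\sum_{L\in\mathcal L}\frac{f_L}{\kappa(L)}\le\gamma\,|X| .
\]
\end{lemma}

\begin{proof}
Every vertex on a path of $\mathcal L$ has positive capacity, so $\kappa(L)\ge1$ for all $L$. We delete the paths of $\mathcal L$ in rounds. Throughout, $\kappa$ refers to the unchanged graph $H$.

In each round, choose a remaining path $L$ with the least value of $\kappa(L)$. Let $x,y$ be its ends, and let $Z$ be a set of capacity $\kappa(L)$ that meets all $x$--$y$ paths in $H$. Delete every remaining path that meets $Z$. These paths have total weight at most $\gamma\kappa(L)$, and the ends of each have connectivity at least $\kappa(L)$. So they contribute at most $\gamma$ to the sum.

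Consider the auxiliary graph on $X$ with one edge for each remaining path. Before the round, $x$ and $y$ are adjacent in it. After the round they lie in different components, since otherwise we could concatenate remaining paths into an $x$--$y$ walk that avoids $Z$. Each round thus increases the number of components, and there are at most $|X|$ rounds.
\end{proof}

\section{Overview of the Algorithm}

The algorithm has three phases. In the first, we divide the graph into \emph{pieces}. Each piece meets the others in $\O(r)$ vertices, and at most $Kr$ units of flow have an end in its interior, for a large constant $K$. There are $\O(F/(Kr))$ pieces. If half of the flow stays in the interiors of the pieces, then one path from each piece is enough.

In the second phase, we write a new linear program for the remaining flow. It has only two constraints per piece. One says that the requests to cross the piece have total size at most $1/6$. The other bounds the number of paths that end in the piece. By the size lemma, the flow becomes feasible after scaling by $\Omega(1/r)$, with a constant that does not depend on $K$. This is the only place where the remaining flow loses a factor of $r$. Rounding down a basic solution then costs at most two paths per piece, which is affordable for large $K$.

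The selected paths may still violate the capacities. In the third phase we keep only the places where they enter and leave each piece. The routing lemma then reconnects these places inside every piece separately.

The algorithms of~\cite{CNS13,EMPR16} recurse on the size of the separators in the tree decomposition. Ours uses a single partition of the graph, so no loss accumulates over levels of recursion.

\section{The Algorithm}\label{sec:alg}

Let $f$ and $F$ be as in Theorem~\ref{thm:round}, and consider only paths with $f_P>0$. Set
\[
b=2(r+1),\qquad M=4800\,b .
\]
If $F\le M$, we output a single path of $f$. Its vertices have positive integer capacities, so it is feasible, and its value is $1\ge F/M$. From now on assume that $F>M$.

\medskip
\textbf{Phase 1. Forming Pieces}:
The \emph{mass} $w(v)$ of a vertex is the total flow on the paths that have $v$ as an end. Thus $w(V)=2F$. Put the mass of each vertex on one node of $T$ whose bag contains it.

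We mark nodes of $T$ in two steps, as is usual for protrusion decompositions~\cite{FLMS12}.
\begin{enumerate}
\item Visit the nodes bottom-up. At a node $a$, consider $a$ together with those descendants that can be reached from $a$ through unmarked nodes only. Mark $a$ if these nodes hold mass more than $M$.
\item Mark, in addition, the lowest common ancestor of every two nodes marked in the first step.
\end{enumerate}
Partition the nodes of $T$ into parts $T_1,\dots,T_p$. Each marked node is a part by itself, and each component of the forest of unmarked nodes is a part. Let $Y$ be the union of the bags of the marked nodes. We call the vertices of $Y$ \emph{hubs}.

Let $V_j$ be the union of the bags in $T_j$. Assign each edge of $G$ to one part that has a bag containing both its ends, and let $E_j$ be the set of edges assigned to $T_j$. The $j$-th \emph{piece} is the graph $G_j=(V_j,E_j)$. Its \emph{boundary} is $X_j=V_j\cap Y$, and its \emph{interior} is $I_j=V_j\setminus Y$.

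\begin{lemma}\label{lem:pieces}
The following hold.
\begin{enumerate}
\item The number of pieces is $p\le13F/M$.
\item The interiors partition $V\setminus Y$. A vertex of $I_j$ lies in no other piece, and all its edges belong to $E_j$.
\item For every $j$, we have $|X_j|\le b$ and $w(I_j)\le M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The nodes marked in the first step account for disjoint portions of mass, each exceeding $M$. So there are at most $2F/M$ of them. The second step at most doubles this number, and afterwards the marked set is closed under taking lowest common ancestors. The top node of an unmarked component is the root or a child of a marked node. Each node has at most two children, so $p\le3\cdot4F/M+1\le13F/M$.

If $v\notin Y$, the nodes whose bags contain $v$ are unmarked and connected. They therefore lie in one part, which gives the second statement. It also shows that the mass of $I_j$ was placed on $T_j$. After the first step every unmarked component holds mass at most $M$, and the second step only splits components. A marked node has an empty interior. Hence $w(I_j)\le M$.

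If $T_j$ is a marked node, then $|X_j|\le r+1$. Let $T_j$ be an unmarked component. It has at most one marked neighbor above it. It also has at most one marked neighbor below it, since the lowest common ancestor of two such neighbors would lie in $T_j$. A vertex of $X_j$ occurs both in a bag of $T_j$ and in a marked bag, so it occurs in the bag of a marked neighbor of $T_j$. Thus $|X_j|\le2(r+1)$.
\end{proof}

Call a path of $f$ \emph{local} if it contains no hub, and \emph{crossing} otherwise. A local path lies in a single interior $I_j$, and the local paths in $I_j$ carry at most $w(I_j)/2\le M/2$ units. Suppose that the local paths carry at least $F/2$ units in total. Then at least $F/M$ interiors contain one. We output one local path from each such interior and stop. These paths are vertex-disjoint, so Theorem~\ref{thm:round} holds in this case. From now on the crossing paths carry at least $F/2$ units.

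Cut each crossing path at its hubs into \emph{segments} with at least one edge each. By Lemma~\ref{lem:pieces}, all edges of a segment belong to one piece. A segment is a \emph{link} if both its ends are hubs. Otherwise it is a \emph{tail}, and it joins a hub to an end of the path that lies in the interior of the piece. A path has at most two tails, but it may have many links in the same piece.

A hub may belong to many pieces, so we divide its capacity among them. For $u\in X_j$, let $g_j(u)$ be the total flow on the crossing paths that use an edge of $E_j$ incident with $u$. Define capacities on $G_j$ by
\[
c_j(u)=\lfloor g_j(u)/2\rfloor\quad(u\in X_j),\qquad\qquad c_j(v)=c(v)\quad(v\in I_j).
\]

\begin{lemma}\label{lem:share}
Every vertex $v$ satisfies $\sum_{j:\,v\in V_j}c_j(v)\le c(v)$.
\end{lemma}

\begin{proof}
An interior vertex lies in only one piece. A simple path has at most two edges at a hub $u$, so $\sum_jg_j(u)\le2c(u)$.
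\end{proof}

Discard every crossing path that, for some $j$, uses an edge of $E_j$ incident with a hub $u$ with $c_j(u)=0$. Let $\R$ be the set of crossing paths that remain. For a path of $\R$, every vertex of a segment in $G_j$ has positive capacity $c_j$.

\medskip
\textbf{Phase 2. Selecting Paths}:
Let $\kappa_j$ denote connectivity in $G_j$ with respect to $c_j$. The \emph{size} of a path $P\in\R$ in piece $j$ is
\[
\sigma_j(P)=\sum_{\text{links $L$ of $P$ in $G_j$}}\frac1{\kappa_j(L)},
\]
where $\kappa_j(L)\ge1$ is the connectivity of the ends of $L$. Consider the following linear program, with one variable $z_P\ge0$ for each $P\in\R$:
\begin{align}
\max\ \sum_{P\in\R}z_P\qquad\text{subject to}\qquad
\sum_{P\in\R}\sigma_j(P)\,z_P&\le\frac16&&(1\le j\le p),\label{eq:size}\\
\sum_{P\in\R\text{ with a tail in }G_j}z_P&\le100&&(1\le j\le p).\label{eq:tail}
\end{align}
Every path has a segment, so every variable has a positive coefficient in some constraint, and the program is bounded. Moreover $\kappa_j(L)\le F$, because the capacity $c_j$ of a hub is at most $F$. So every feasible solution satisfies $z_P\le\max\{100,F/6\}$.

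Compute a basic optimal solution $z$. Let $\Q_0$ be the multiset that contains $\lfloor z_P\rfloor$ copies of each path $P$. We treat different copies as different members.

Two members of $\Q_0$ \emph{conflict} if they have tails in the same piece. Form $\Q\subseteq\Q_0$ greedily: keep any remaining member, remove those in conflict with it, and repeat. The next lemma is immediate from the construction.

\begin{lemma}\label{lem:selected}
For every piece $j$, we have $\sum_{Q\in\Q}\sigma_j(Q)\le1/6$, and at most one member of $\Q$ has a tail in $G_j$.
\end{lemma}

\medskip
\textbf{Phase 3. Rerouting Inside the Pieces}:
For each $j$, apply Corollary~\ref{cor:knapsack} to $G_j$ with capacities $c_j$, as follows.
\begin{itemize}
\item The set $D_0$ consists of the pairs of ends of the tails of $\Q$ in $G_j$. By Lemma~\ref{lem:selected}, these tails belong to a single member of $\Q$, so there are at most two. Each tail is a path through vertices of positive capacity, so its ends have connectivity at least $1$.
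\item Every link in $G_j$ of every member of $\Q$ contributes its pair of ends. By Lemma~\ref{lem:selected}, the reciprocal connectivities of these pairs sum to at most $1/6$.
\end{itemize}
Each connector that we obtain belongs to one member of $\Q$. For $Q\in\Q$, let $B_Q$ be the union of its connectors over all pieces. We output one path in $G[B_Q]$ between the ends of $Q$.

\begin{lemma}\label{lem:feasible}
These paths exist, and they form an integral multiflow of value $|\Q|$.
\end{lemma}

\begin{proof}
The ends of each segment of $Q$ are joined in $G[B_Q]$, and consecutive segments share an end. So the ends of $Q$ are joined in $G[B_Q]$. A vertex $v$ lies in at most $c_j(v)$ connectors of piece $j$. By Lemma~\ref{lem:share}, it lies in at most $c(v)$ of the sets $B_Q$.
\end{proof}

It remains to show that $\Q$ is large. We do this in the next two sections.

\section{Bounding the Total Size in a Piece}

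\begin{lemma}\label{lem:piecesize}
Every piece $j$ satisfies $\sum_{P\in\R}f_P\,\sigma_j(P)\le8b$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the family of all links in $G_j$ of the paths in $\R$. Give each link the weight $f_P$ of its path. We check that the links through any $v\in V_j$ have total weight at most $8c_j(v)$.

If $v\in I_j$, each path has at most one link through $v$. The weight is then at most $c(v)=c_j(v)$.

Let $v\in X_j$. If $c_j(v)=0$, no link of $\mathcal L$ contains $v$, by the definition of $\R$. Otherwise $g_j(v)<2(c_j(v)+1)\le4c_j(v)$. Each path has at most two links containing $v$, so the weight is at most $2g_j(v)\le8c_j(v)$.

The links join distinct vertices of $X_j$, and $|X_j|\le b$. Lemma~\ref{lem:size} with $\gamma=8$ gives the claim.
\end{proof}

\begin{lemma}\label{lem:lpfeasible}
The vector $z_P=f_P/(48b)$, $P\in\R$, satisfies \eqref{eq:size} and \eqref{eq:tail}.
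\end{lemma}

\begin{proof}
Constraint \eqref{eq:size} follows from Lemma~\ref{lem:piecesize}. A path with a tail in $G_j$ has an end in $I_j$. Such paths carry at most $w(I_j)\le M$ units, and $M/(48b)=100$.
\end{proof}

\section{Bounding the Number of Routed Paths}

\begin{lemma}\label{lem:count}
We have $|\Q|\ge F/(50000\,b)$.
\end{lemma}

\begin{proof}
If $c_j(u)=0$ for a hub $u\in X_j$, then $g_j(u)<2$. There are at most $bp$ such pairs $(j,u)$, so the discarded paths carry at most $2bp$ units. Hence $\sum_{P\in\R}f_P\ge F/2-2bp$. By Lemma~\ref{lem:lpfeasible}, the linear program of Phase 2 has optimum at least $(F/2-2bp)/(48b)$.

Apart from nonnegativity, the program has $2p$ constraints. A basic solution thus has at most $2p$ nonzero variables, and rounding down loses at most $2p$. Using $p\le13F/(4800\,b)$, we obtain
\[
|\Q_0|\ \ge\ \frac{F}{96\,b}-\frac{p}{24}-2p\ \ge\ \frac Fb\left(\frac1{96}-\frac{49}{24}\cdot\frac{13}{4800}\right)\ \ge\ \frac{F}{250\,b}.
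\]
Each member of $\Q_0$ has tails in at most two pieces. By \eqref{eq:tail}, it conflicts with at most $2\cdot99$ other members. The greedy selection therefore keeps at least $|\Q_0|/199\ge F/(50000\,b)$ members.
\end{proof}

\textbf{Proof of Theorems \ref{thm:round} and \ref{thm:main}}:
If the algorithm stops before Phase 2, it outputs at least $F/M=F/(9600(r+1))$ paths. Otherwise, by Lemmas~\ref{lem:feasible} and~\ref{lem:count}, it outputs an integral multiflow of value at least $F/(10^5(r+1))$. It solves one linear program of polynomial size and makes a number of maximum flow computations that is polynomial in $F$ and the input size. This proves Theorem~\ref{thm:round}. The reductions of Sections~\ref{sec:prelim} and~\ref{sec:lp} then give Theorem~\ref{thm:main}. \qed

\medskip
\textbf{Proof of Corollary \ref{cor:cut}}:
The main theorem of~\cite{FIKMZ} states that an edge-capacitated graph of treewidth $r$ has a multicut of capacity $\O(\ln(r+1))\cdot F^*$. By Theorem~\ref{thm:main}, $F^*=\O(r)\cdot\nu$, where $\nu$ is the value of a maximum integral multiflow. The inequality $\nu\le\tau$ is weak duality. \qed

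\medskip
\textbf{Proof of Corollary \ref{cor:minor}}:
The upper bound is Theorem~\ref{thm:main}. The lower bound uses the example of~\cite{GVY97}, which we recall.

By Demaine and Hajiaghayi~\cite{DH08}, an $H$-minor-free graph of treewidth $r$ has a grid minor of side $\Omega_H(r)$. The gap is always at least $1$, so we may assume that $r$ is large. Then $G$ contains a subdivided wall with rows $R_1,\dots,R_{q+1}$ and columns $C_0,\dots,C_q$, where $q=\Omega_H(r)$. For $1\le i\le q$, let $P_i$ start on $C_0$, follow $R_i$ to $C_i$, and then follow $C_i$ to $R_{q+1}$. Let $(s_i,t_i)$ be its ends. Give capacity $1$ to the edges, or to the vertices, of $W=P_1\cup\dots\cup P_q$, and capacity $0$ to the others. In the vertex model, take the sub-instance on $W$ as described below.

No vertex lies on more than two of the paths $P_i$. Sending $1/2$ along each of them gives a multiflow of value $q/2$. The graph $W$ is planar and has maximum degree three. Its terminals have degree one and appear on the outer face in the order $s_1,\dots,s_q,t_1,\dots,t_q$. So any two source-sink paths in $W$ share a vertex, and then also an edge. Every integral multiflow in $W$ has value at most $1$.

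For edge capacities this finishes the proof. For vertex capacities, a path of $G$ could also use an edge outside $W$ that joins two vertices of $W$. We therefore choose the wall so that this does not help. By the induced wall theorem of Fomin, Golovach and Thilikos~\cite{FGT11}, a connected $H$-minor-free graph of treewidth $r$ can be contracted to a triangulated grid of side $\Omega_H(r)$, possibly with one additional apex vertex. Apply this to a component of $G$ of largest treewidth. Take a wall in the interior of this grid whose rows and columns are spaced a constant distance apart. Lift it to $G$ by choosing an inclusion-minimal connecting vertex set within the contracted parts, and define the terminals as above. Give capacity $1$ to the vertices of the lifted paths $P_i$ and capacity $0$ to all other vertices. Away from the branching places, the lifted rows and columns are induced paths with no edges between them. At a branching place, a minimal connected set joining three such paths is a subdivided claw or a triangle with three attached paths. In either case, two vertex-disjoint paths cannot both pass through it. Disjoint source-sink paths in $G$ would thus give disjoint source-sink paths in the planar wall, and the integral optimum is again $1$. \qed

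\section{Concluding Remarks}

We have shown that the integrality gap of maximum multicommodity flow on graphs of treewidth $r$ is $\Theta(r)$, for edge and for vertex capacities. Together with~\cite{FIKMZ}, this determines both ratios in the chain from integral multiflow to fractional multiflow to multicut: they are $\Theta(r)$ and $\Theta(\ln(r+1))$.

Two questions remain open. First, we do not know whether both ratios can be extremal on the same instance. The ratio between minimum multicut and maximum integral multiflow lies between $\Omega(r)$ and $\O(r\ln(r+1))$, and we expect the lower bound to be the truth. Second, our argument counts paths, and it does not cover pairs with arbitrary profits. The few paths lost in each piece might carry most of the profit. Constant bounds with profits are known for trees~\cite{CMS07} and outerplanar graphs~\cite{NSX23}, and it would be interesting to know whether $\O(r)$ holds for treewidth $r$.

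\end{document}
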